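\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\newcommand{\oo}{\omega}
\newcommand{\omg}{{\omega_1}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\arr}[1]{\overrightarrow{#1}}
\newcommand{\half}{H_{\oo,\oo}}

\title[Orientations of uncountably chromatic graphs]{Short proofs on orientations of uncountably chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~T.~Soukup showed that ZFC does not decide whether each graph of size and chromatic number $\omg$ can be oriented so that the dichromatic number is uncountable. We give a short proof of this theorem, with both directions at their original strength. The counterexample is a classical graph on the reals built from convergent sequences. For each of its orientations, the natural colouring poset is $\sigma$-linked, so the standard model of a fragment of Martin's axiom suffices. We also derive in a few lines, from CH, Soukup's digraphs of large digirth without uncountable acyclic sets.
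\end{abstract}

\maketitle

\section{Introduction}

A set of vertices in a digraph $D$ is \emph{acyclic} if it spans no directed cycle. The \emph{dichromatic number} $\chi(D)$, introduced by V.~Neumann-Lara \cite{nlara}, is the least number of colours in a vertex colouring with acyclic colour classes. P.~Erd\H os and Neumann-Lara \cite{ENL} conjectured that, for each finite $k$, a graph $G$ whose chromatic number $\chi(G)$ is large enough has an orientation $D$ with $\chi(D)\geq k$. D.~T.~Soukup studied the uncountable version of this problem and proved the following.

\begin{theorem}[\cite{soukup}]\label{main}
It is independent of ZFC whether all graphs $G$ with $|G|=\chi(G)=\omg$ admit an orientation $D$ with $\chi(D)=\omg$.
\end{theorem}

Our goal is a simpler proof of Theorem \ref{main}. The two directions are established in \cite{soukup} in stronger forms, and these are the forms that we prove (Theorems \ref{posrel} and \ref{negrel}). We are not aware of an earlier proof other than the original one. The statements of all four theorems in this note are Soukup's; only the arguments differ.

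\medskip

After fixing terminology in Section \ref{prelimsec}, we treat in Section \ref{girthsec} the other principal consistency result of \cite{soukup}, on digraphs of large digirth without uncountable acyclic sets. It was originally obtained by forcing. A.~Jo\'o \cite{joo1} later found an explicit ZFC example of large digirth and uncountable dichromatic number, although his example has uncountable acyclic sets; see also \cite{joo2}. We use a majority relation on Euclidean space, restricted to a Luzin set.

Section \ref{posrelsec} contains the positive direction of Theorem \ref{main}. We keep the guessing principle and the diagonalization at each vertex from \cite{soukup}, a paper which in turn credits ideas of A.~Hajnal and P.~Komj\'ath \cite{simchrom}. What changes is the object being guessed: in place of a vertex set, we guess the finite patterns that are rare in that set. This removes the enumeration of target digraphs, the maximal partial embeddings and the elementary submodels.

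The main simplification is in Section \ref{negrelsec}, which contains the negative direction. Soukup adds a generic graph and then colours its orientations in an iteration of length $\omega_2$. To show that this iteration is ccc and keeps the graph uncountably chromatic, he puts its conditions in a normal form and amalgamates isomorphic conditions by induction along the coordinates. We use his colouring poset but a different graph, chosen so that the poset is $\sigma$-linked outright (Lemma \ref{linked}). After that, no graph theory has to be carried through an iteration.

We close with some questions in Section \ref{probsec}.

\section{Preliminaries}\label{prelimsec}

Digraphs have no loops and no pairs of opposite arcs, so a directed cycle has at least three vertices. We write $\arr{C}_n$ for the directed $n$-cycle, and the \emph{digirth} is the least length of a directed cycle. The sets of neighbours, out-neighbours and in-neighbours of $x$ are $N(x)$, $N^+(x)$ and $N^-(x)$. Induced subgraphs are written $G[X]$ and $D[X]$. Copies of a graph or digraph need not be induced. The \emph{half graph} $\half$ has distinct vertices $a_k,b_k$ for $k<\oo$ and edges $a_kb_\ell$ for $k\leq\ell$.

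\subsection{Set theoretic background}

The principle $\diamondsuit^*$ provides countable families $\mc S_\delta$ for $\delta<\omg$ such that each $X\subseteq\omg$ satisfies $X\cap\delta\in\mc S_\delta$ for club many $\delta$. It follows from Jensen's $\diamondsuit^+$ and so holds in $L$ (see \cite{kunen}). It is the principle stated under the name $\diamondsuit^+$ in \cite{soukup}.

A family of forcing conditions is \emph{linked} if its members are pairwise compatible. A poset is \emph{$\sigma$-linked} if it is a countable union of linked sets. It is \emph{Knaster} if for any conditions $p_i$, indexed by an uncountable set $I$, there is an uncountable $J\subseteq I$ with $\{p_i:i\in J\}$ linked. Thus $\sigma$-linked posets are Knaster, and Knaster posets are ccc.

We need the following standard variant of the consistency of Martin's axiom; see \cite{kunentall}, and \cite{bagaria} for a survey of such axioms.

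\begin{fact}\label{MA}
Assume GCH. Some Knaster poset $\mb P$ forces that for every $\sigma$-linked poset $\mb Q$ of size $\omg$ and any $\omg$ dense subsets of $\mb Q$, there is a filter meeting all of them.
\end{fact}

Here $\mb P$ is the usual Solovay--Tennenbaum iteration of length $\omega_2$, with only $\sigma$-linked iterands. It is Knaster because finite support iterations of Knaster posets are Knaster.

\section{Digraphs of large digirth without large acyclic sets}\label{girthsec}

The next result implies \cite[Theorem 3.5]{soukup}. The finite combinatorics in the proof is Condorcet's voting paradox for supermajorities, well known in social choice theory (see, e.g., \cite{FG}).

\begin{theorem}\label{digirth}
Assume CH. For every $3\leq n<\oo$ there is a digraph $D$ of size $\omg$ such that
\begin{enumerate}
\item the digirth of $D$ exceeds $n$, and
\item every uncountable set of vertices contains a copy of $\arr{C}_{n+1}$.
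\end{enumerate}
In particular, $\chi(D)=\omg$.
\end{theorem}

\begin{proof}
For $x,y\in\mb R^{n+1}$, let $xy$ be an arc if $x(i)<y(i)$ for all but at most one $i\leq n$. Along a closed directed walk, each of the $n+1$ coordinates fails to increase on some arc, and each arc accounts for at most one coordinate. So the walk has at least $n+1$ arcs, and we have defined a digraph of digirth greater than $n$.

The points $v_0,\dots,v_n$ given by $v_j(i)=(i+j)\bmod(n+1)$ form a copy of $\arr{C}_{n+1}$. Scaling and translating puts such a copy in any open ball. Arcs are defined by strict inequalities, so the copy survives small movements of its vertices. Hence every somewhere dense set contains $\arr{C}_{n+1}$.

It remains to restrict the digraph to a Luzin set. List the closed nowhere dense sets as $F_\alpha$ for $\alpha<\omg$, and use Baire's theorem to pick $x_\beta\notin\bigcup_{\alpha<\beta}(F_\alpha\cup\{x_\alpha\})$. All uncountable subsets of $\{x_\beta:\beta<\omg\}$ are somewhere dense, so this set induces the required $D$.
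\end{proof}

The first two paragraphs and Baire's theorem show in ZFC that the digraph on $\mb R^{n+1}$ has uncountable dichromatic number. This recovers the case $\kappa=\oo$ of the theorem of \cite{joo1}.

\begin{remark}
The companion result \cite[Theorem 3.7]{soukup} also holds under CH, and here a digraph and a colouring of Jo\'o \cite{joo2} already do the job. Given a nondecreasing unbounded $f:\oo\to\oo\setminus\{0\}$, one wants $D$ with $|D|=\chi(D)=\omg$ which has, for each $k$, an $f(k)$-colouring without a monochromatic $\arr{C}_k$.

Take $3\leq m_0<m_1<\dots$ with $f(m_i)\geq 2^{i+1}$. On $\prod_i\mb Z_{m_i}$, let $xy$ be an arc if $y(i)=x(i)+1$ at the first coordinate $i$ where $x$ and $y$ differ. A somewhere dense set contains $\arr{C}_{m_i}$ for all large $i$, so $\chi(D)=\omg$. Given $k$, let $j=|\{i:m_i\leq k\}|$ and colour $x$ by $\{i<j:x(i)=0\}$. This uses $2^j\leq f(k)$ colours. A directed $k$-cycle takes all $m_i$ values at the first coordinate $i$ where it is not constant. So $i<j$, and the cycle is not monochromatic.
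\end{remark}

\section{Orientations with large dichromatic number}\label{posrelsec}

We turn to the positive direction of Theorem \ref{main}.

\begin{theorem}\label{posrel}
Assume $\diamondsuit^*$ and let $G$ be a graph on $\omg$. Then $G$ has an orientation $D$ such that $D[A]$ contains every orientation of $\half$ whenever $\chi(G[A])=\omg$. In particular, $\chi(G)=\omg$ implies $\chi(D)=\omg$.
\end{theorem}

\begin{proof}
A \emph{pattern} is a finite partial function $p$ from $\omg$ to $\{+,-\}$. In an orientation of $G$, a vertex $y$ \emph{realizes} $p$ if $y\in N^{p(x)}(x)$ for all $x\in\dom p$. For a set $R$ of patterns, put $R\uhr\delta=\{p\in R:\dom p\subseteq\delta\}$.

Enumerate the patterns in type $\omg$. For club many $\delta$, the first $\delta$ patterns are exactly those with domain contained in $\delta$. So we may take each $\mc S_\delta$ to be a countable family of sets of patterns, with every $R$ satisfying $R\uhr\delta\in\mc S_\delta$ for club many $\delta$.

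Fix $\beta<\omg$ and list $\bigcup_{\delta\leq\beta}\mc S_\delta$ as $S_0,S_1,\dots$. For each $j$ in turn, choose a pattern in $S_j$ whose domain lies in $N(\beta)\cap\beta$ and avoids the domains chosen earlier; skip $j$ if there is none. Orient the edges between $\beta$ and $N(\beta)\cap\beta$ so that $\beta$ realizes all chosen patterns. Doing this for every $\beta$ defines $D$. Only finitely many vertices are used before any step $j$, so we have:
\begin{itemize}
\item[$(*)$] If $\delta\leq\beta$ and $\beta$ realizes no member of $S\in\mc S_\delta$, then for some finite $F$, no member of $S$ has its domain inside $(N(\beta)\cap\beta)\setminus F$.
\end{itemize}

Suppose that $\chi(G[A])=\omg$, and let $R$ be the set of patterns realized by only countably many vertices of $A$. There is a club $C$ such that for $\delta\in C$ we have $R\uhr\delta\in\mc S_\delta$, and all vertices of $A$ that realize a member of $R\uhr\delta$ lie below $\delta$.

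There are $\delta\in C$ and $\beta\in A\setminus\delta$ with $N(\beta)\cap A\cap\delta$ infinite. Otherwise, cut $A$ into countable blocks at the points of $C$ and reorder each block in type at most $\oo$. Every vertex of $G[A]$ then has finitely many earlier neighbours, and greedy colouring gives $\chi(G[A])\leq\oo$.

This $\beta$ realizes no member of $R\uhr\delta$. By $(*)$, there are distinct $x_0,x_1,\dots$ in $N(\beta)\cap A\cap\delta$ such that no pattern on $\{x_k:k<\oo\}$ belongs to $R$. In other words, each such pattern is realized by uncountably many vertices of $A$. Given an orientation of $\half$, we can therefore choose distinct $y_\ell\in A\setminus\delta$ so that $y_\ell$ is joined to $x_0,\dots,x_\ell$ in the same directions as $b_\ell$ is joined to $a_0,\dots,a_\ell$. This is the desired copy.

Finally, if $\chi(G)=\omg$, then any countable partition of $\omg$ has a class $A$ with $\chi(G[A])=\omg$. As $\half$ contains a $4$-cycle, $D[A]$ contains $\arr{C}_4$.
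\end{proof}

\section{On graphs without such orientations}\label{negrelsec}

Together with Theorem \ref{posrel}, the following result proves Theorem \ref{main}.

\begin{theorem}\label{negrel}
It is consistent that some graph $G$ of size $\omg$ has the following properties:
\begin{enumerate}
\item $\chi(D)\leq\oo$ for all orientations $D$ of $G$;
\item every uncountable set of vertices contains a triangle, and hence $\chi(G)=\omg$.
\end{enumerate}
\end{theorem}

Call a graph on a set $W\subseteq\mb R$ \emph{convergent} if there are sets $L(x)\subseteq W\setminus\{x\}$ for $x\in W$ such that
\begin{itemize}
\item $L(x)$ is finite or is a sequence converging to $x$, and
\item $xy$ is an edge if and only if $y\in L(x)$ or $x\in L(y)$.
\end{itemize}
A convergent graph remains convergent in any forcing extension, as witnessed by the same sets $L(x)$.

The first lemma is classical. The diagonalization is familiar from the Kunen line \cite{JKR}, and as far as we know, set mappings of this kind go back to S.~H.~Hechler \cite{hechler}.

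\begin{lemma}\label{graph}
Under CH, there is a convergent graph on $\mb R$ with no uncountable independent set.
\end{lemma}

\begin{proof}
List the reals without repetition as $x_\beta$ for $\beta<\omg$, and the countable sets of reals as $T_\alpha$ for $\alpha<\omg$. Given $\beta$, enumerate in type at most $\oo$ those $T_\alpha$ with $\alpha<\beta$ that accumulate at $x_\beta$. From the $n$th of them pick a point $y$ with $0<|y-x_\beta|<2^{-n}$, and let $L(x_\beta)$ consist of the points picked.

An uncountable $X\subseteq\mb R$ has a countable dense subset $T_\alpha$, and there is $\beta>\alpha$ with $x_\beta\in X\setminus T_\alpha$. Then $L(x_\beta)$ meets $T_\alpha$, so $X$ spans an edge.
\end{proof}

For a digraph $D$, let $\mb Q_D$ be the poset of finite partial functions from the vertex set to $\oo$ with no monochromatic directed cycle, ordered by extension. The next lemma is the key point, and it is a theorem of ZFC.

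\begin{lemma}\label{linked}
If $D$ is an orientation of a convergent graph, then $\mb Q_D$ is $\sigma$-linked.
\end{lemma}

\begin{proof}
Let $p\in\mb Q_D$. The monochromatic arcs of $p$ form a finite acyclic digraph, so we can list $\dom p$ as $x_0,\dots,x_{n-1}$ in such a way that each of these arcs goes from a smaller index to a larger one. For $i\neq j$, the set $L(x_i)$ does not accumulate at $x_j$. Hence there are pairwise disjoint rational open intervals $I_j\ni x_j$ with
\begin{equation}\label{sep}
L(x_i)\cap I_j\subseteq\{x_j\}\quad\text{whenever }i\neq j.
\end{equation}
Fix such choices for each $p$, and call $(I_j,p(x_j))_{j<n}$ the \emph{code} of $p$. There are countably many codes, so it suffices to show that conditions with the same code are compatible.

Let $q$ have the same code as $p$, with domain listed as $y_0,\dots,y_{n-1}$. Then $p\cup q$ is a function, since the colour of a point is determined by its interval. Suppose that $x_i$ and $y_j$ are adjacent and $i\neq j$. If $y_j\in L(x_i)$, then $y_j=x_j$ by \eqref{sep}. If $x_i\in L(y_j)$, then $x_i=y_i$ by \eqref{sep} for $q$.

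Thus an arc of $D[\dom(p\cup q)]$ between different intervals has both ends in $\dom p$ or both ends in $\dom q$. If it is monochromatic, it therefore increases the index of the interval. So a monochromatic directed cycle would have to stay in one interval $I_j$. But the only available vertices there are $x_j$ and $y_j$, while a cycle needs three. Hence $p\cup q\in\mb Q_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negrel}]
Assume GCH, take $G$ from Lemma \ref{graph}, and force with the Knaster poset $\mb P$ of Fact \ref{MA}. In the extension, $G$ is a convergent graph of size $\omg$.

(1) Let $D$ be an orientation of $G$ in the extension. Then $\mb Q_D$ has size $\omg$ and is $\sigma$-linked by Lemma \ref{linked}. For each vertex $x$, the conditions defined at $x$ form a dense set, because $x$ can be given an unused colour. The union of a filter meeting these sets is a colouring that witnesses $\chi(D)\leq\oo$.

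(2) First, $G$ still has no uncountable independent set, by the usual argument that Knaster forcing preserves Suslin trees. Suppose that $p\in\mb P$ forces $\dot X$ to be an uncountable set of vertices. For uncountably many vertices $x$, there is $p_x\leq p$ forcing $x\in\dot X$. In the ground model, take an uncountable set $Y$ of such vertices with $\{p_x:x\in Y\}$ linked. By the choice of $G$, there are adjacent $x,y\in Y$. A common extension of $p_x$ and $p_y$ forces that $\dot X$ spans an edge.

Now let $X$ be an uncountable set of vertices in the extension. Some vertex $x$ has uncountable degree in $G[X]$: otherwise the components of $G[X]$ are countable, and one vertex from each gives an uncountable independent set. Then $N(x)\cap X$ spans an edge, which forms a triangle with $x$.
\end{proof}

\section{Open problems}\label{probsec}

CH fails in our model for Theorem \ref{negrel}, as it does in the model of \cite{soukup}. We do not know the answer to the following.

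\begin{quest}
Is CH consistent with the existence of a graph of size and chromatic number $\omg$ all of whose orientations have countable dichromatic number?
\end{quest}

The proof of Theorem \ref{digirth} needs only a Luzin set. The next question is essentially a case of a problem in \cite{joo1}.

\begin{quest}
Does ZFC prove that there are digraphs of size $\omg$ and arbitrarily large finite digirth with no uncountable acyclic set?
\end{quest}

\end{document}
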